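\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dimv}{\underline{dim}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\spn}{span}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\bw{\mathbf{w}}
\newcommand\bl{\boldsymbol{\lambda}}
\newcommand\ep{\epsilon}
\newcommand\ul{\underline}

\begin{document}

\title[Saturation for Kostant-Kumar modules]{The saturation problem for Kostant-Kumar modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the multiplicities of irreducible representations in Kostant-Kumar modules. They refine the tensor product multiplicities and depend on an element $w$ of the Weyl group. Kushwaha, Raghavan and Viswanath raised the saturation problem for these numbers and solved it in type $A$ for certain pattern-avoiding permutations. We prove that saturation holds for every $w$ in type $A$, even with arbitrarily many tensor factors. We also show that it fails in types $D_n$ ($n\geq 7$), $E_7$ and $E_8$, and that the version with many factors characterizes type $A$. In type $A$ the proof combines a fixed point argument for lattices with generic homomorphisms of modules over the preprojective algebra.
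\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simply connected complex simple group with Lie algebra $\mathfrak g$, Weyl group $W$ and root lattice $Q$. The tensor product $V(\lambda)\otimes V(\mu)$ of two irreducible representations is filtered by the \textit{Kostant-Kumar modules}
$$K(\lambda,w,\mu)=U(\mathfrak g)(v_\lambda\otimes v_{w\mu}),\qquad w\in W,$$
which are central to Kumar's proof of the Parthasarathy-Ranga Rao-Varadarajan (PRV) conjecture \cite{Ku} (see \cite{GRV} for recent work on them). The multiplicity of $V(\nu)$ in $K(\lambda,w,\mu)$ is called a refined Littlewood-Richardson coefficient and is denoted by $c_{\lambda\mu}^{\nu}(w)$. For the longest element $w_0$ it is the usual tensor product multiplicity.

One says that $w$ has the \textit{saturation property} if, for all dominant weights with $\lambda+\mu-\nu\in Q$ and all $N\geq1$,
\begin{equation}\label{sat}
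c_{N\lambda,N\mu}^{N\nu}(w)\neq0\ \Longrightarrow\ c_{\lambda\mu}^{\nu}(w)\neq0 .
\end{equation}
Knutson and Tao proved this for $w_0$ in type $A$ \cite{KT}. Kapovich and Millson conjectured it for $w_0$ in all simply-laced types \cite{KM}, and a proof in type $D$ is given in the recent preprint \cite{O}. When $\lambda$ is large, $c_{\lambda\mu}^{\nu}(w)$ is a weight multiplicity of a Demazure module. For these multiplicities, saturation was proved in type $A$ in \cite{FMS} and in all classical types in \cite{BJK}. On the other hand, it fails for Schubert structure constants \cite{PR}.

The following problem is due to Kushwaha, Raghavan and Viswanath.

\begin{ques}[\cite{KRV1}, \cite{KRV2}]\label{ques}
Which $w\in W$ have the saturation property? In particular, does every permutation have it in type $A$?
\end{ques}

Using hives, they proved (\ref{sat}) for $312$-avoiding permutations, for $231$-avoiding permutations and for commuting products of these. We know of no result covering all permutations, and of no earlier counterexample in a simply-laced type.

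In this paper we prove that every permutation has the saturation property. In fact we prove saturation in type $A$ for the $G$-modules generated by arbitrary generalized Demazure modules (Theorem \ref{thmA}). The results quoted above might suggest that (\ref{sat}) holds in every simply-laced type. We show that it does not: there are counterexamples in types $D_n$ ($n\geq7$), $E_7$ and $E_8$ (Theorem \ref{thmB}).

Our proof in type $A$ has two parts. First we close up a polygon of lattices whose sides point towards a semistable family of flags. The idea of finding such a polygon as a fixed point is due to Kapovich, Leeb and Millson \cite{KLM1}, who used it to reprove the Knutson-Tao theorem \cite{KLM2}. The new point is that the relative positions of the flags can be carried along the polygon by extremal weight vectors.

Second, each side of the polygon has to be realized by a homomorphism of representations. Here we follow the method by which Jiang and Sheng \cite{JS} studied Kashiwara operators on Mirkovi\'c-Vilonen polytopes. Extremal weights are replaced by the modules over the preprojective algebra attached to them in \cite{BK} and \cite{GLS}. Dimensions of $\Hom$ spaces are then compared by means of Crawley-Boevey's formula and a genericity argument. As in \cite{JS}, a minuscule hypothesis turns the resulting inequalities into equalities.

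Thus we decide whether all $w$ have the saturation property for every type except $D_4$, $D_5$, $D_6$ and $E_6$, which we leave open. With more than two factors there is no exception (Theorem \ref{thmC}).

Section \ref{sec2} contains the definitions, and the main results are stated in Section \ref{sec3}. Section \ref{sec4} deals with preprojective algebras. We treat type $A$ in Section \ref{sec5} and the other types in Section \ref{sec6}.

\section{Kostant-Kumar modules and their multiplicities}\label{sec2}

\subsection{Notations}
Fix opposite Borel subgroups $B,B^-$ and put $T=B\cap B^-$. Let $\mathfrak b$ be the Lie algebra of $B$. For a vertex $i$ of the Dynkin diagram, we write $\alpha_i$, $h_i$, $\varpi_i$, $s_i$ for the simple root, simple coroot, fundamental weight and simple reflection. The Chevalley generators are $e_i,f_i$, and $U^-$ is the subalgebra of $U(\mathfrak g)$ generated by the $f_i$. Put $\rho=\sum_i\varpi_i$.

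For a weight $p$, let $p^+$ be the dominant weight in $Wp$ and let $v_p\in V(p^+)$ be a nonzero vector of weight $p$. For $\mu$ dominant, the \textit{Demazure module} is $V_w(\mu)=U(\mathfrak b)v_{w\mu}$. It is spanned by the vectors $gv_\mu$ with $gB$ in the Schubert variety $X_w=\overline{BwB}/B$. If $w=s_{i_1}\cdots s_{i_l}$ is reduced, it contains all vectors $f_{i_1}^{a_1}\cdots f_{i_l}^{a_l}v_\mu$.

For $G=SL_n$ we represent weights by vectors in $\Z^n$, with $\varpi_k=(1^k,0^{n-k})$ for $0\leq k<n$. If $p$ is a rearrangement of $q$, we write $p\preceq q$ when
$$\#\{l\leq i\mid p_l\leq a\}\leq\#\{l\leq i\mid q_l\leq a\}\quad\text{for all }i,a.$$
This is the Bruhat order on the orbit, with $p^+$ as the smallest element. Hence
\begin{equation}\label{bruhat}
p\preceq q\ \Longrightarrow\ v_p\in U(\mathfrak b)v_q .
\end{equation}

\subsection{Multiplicities and linear forms}
We recall a classical description of the homomorphisms from a tensor product.

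\begin{lem}[\cite{PRV}]\label{lemPRV}
Let $V$ be a finite-dimensional $G$-module, $\lambda$ a dominant weight and $\nu$ a weight. Let $H_\lambda^\nu(V)$ be the space of linear forms on $V$ that are supported on the weight $\nu-\lambda$ and vanish on $f_i^{\langle h_i,\lambda\rangle+1}V$ for all $i$. Then $H_\lambda^\nu(V)=0$ unless $\nu$ is dominant. For dominant $\nu$ there is an isomorphism
$$\Hom_G(V(\lambda)\otimes V,V(\nu))\simeq H_\lambda^\nu(V),\qquad \pi\mapsto\ell,$$
where $\ell(x)$ is the coefficient of $v_\nu$ in $\pi(v_\lambda\otimes x)$.
\end{lem}

\begin{lem}\label{lemform}
Let $V=V(\mu)$ and let $\pi$ correspond to $\ell$. Then $\pi(v_\lambda\otimes v_{w\mu})\neq0$ if and only if $\ell$ is nonzero on $V_w(\mu)$. Consequently $c_{\lambda\mu}^\nu(w)\neq0$ if and only if some $\ell\in H_\lambda^\nu(V(\mu))$ is nonzero on $V_w(\mu)$.
\end{lem}
\begin{proof}
We have $U(\mathfrak b)(v_\lambda\otimes v_{w\mu})=v_\lambda\otimes V_w(\mu)$. Its image under $\pi$ is $B$-stable, so it is nonzero exactly when it contains $v_\nu$. The second assertion follows by complete reducibility.
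\end{proof}

\section{The saturation problem and main results}\label{sec3}

\subsection{Several tensor factors}
Let $\bl=(\lambda_1,\ldots,\lambda_m)$ be a sequence of dominant weights and let $\bw=(w_1,\ldots,w_{m-1})\in W^{m-1}$. Consider the irreducible variety
$$Y_\bw=\{(g_1B,\ldots,g_mB)\mid g_j^{-1}g_{j+1}\in\overline{Bw_jB}\ \text{ for }1\leq j<m\}.$$
Let $K(\bl,\bw)$ be the span of the vectors $g_1v_{\lambda_1}\otimes\cdots\otimes g_mv_{\lambda_m}$ over the points of $Y_\bw$. Equivalently, define $B$-modules
\begin{equation}\label{Dj}
D_m=\C v_{\lambda_m},\qquad D_j=v_{\lambda_j}\otimes\spn(\overline{Bw_jB}\cdot D_{j+1}).
\end{equation}
These are generalized Demazure modules in the sense of \cite{LLM}, and $K(\bl,\bw)$ is the $G$-module generated by $D_1$. Let $c_{\bl}^{\nu}(\bw)$ be the multiplicity of $V(\nu)$ in $K(\bl,\bw)$. For $m=2$ we recover $c_{\lambda\mu}^\nu(w)$.

\subsection{Main results}
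The proofs of the following three theorems occupy the rest of the paper.

\begin{thm}\label{thmA}
Let $G=SL_n$ and assume that $\lambda_1+\cdots+\lambda_m-\nu\in Q$. If $c_{N\bl}^{N\nu}(\bw)\neq0$ for some $N\geq1$, then $c_{\bl}^{\nu}(\bw)\neq0$. In particular, every permutation has the saturation property.
\end{thm}

\begin{thm}\label{thmB}
Let $G$ be of type $D_n$ $(n\geq7)$, $E_7$ or $E_8$. There exist $w\in W$ and dominant weights with $\lambda+\mu-\nu\in Q$ such that
$$c_{2\lambda,2\mu}^{2\nu}(w)\neq0\quad\text{and}\quad c_{\lambda\mu}^{\nu}(w)=0.$$
\end{thm}

The elements $w$ are explicit, of length $16$ in type $D$ and $19$ in type $E$. In particular, the theorem does not contradict the Kapovich-Millson conjecture. In the non-simply-laced types the failure of saturation is well known, and it also follows from our method (Remark \ref{remnsl}).

\begin{thm}\label{thmC}
The first assertion of Theorem \ref{thmA} is false for every $G$ not of type $A$, already with $N=2$.
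\end{thm}

\subsection{A reduction}

\begin{lem}\label{lemred}
It is enough to prove Theorem \ref{thmA} when $\nu=0$, each $\lambda_j$ is zero or fundamental, and each $w_j$ is the identity or a simple reflection.
\end{lem}
\begin{proof}
We use three operations. Appending $-w_0\nu$ to $\bl$ and $w_0$ to $\bw$ replaces $K(\bl,\bw)$ by $K(\bl,\bw)\otimes V(\nu)^*$, so we may take $\nu=0$. An entry $\lambda'+\lambda''$ may be replaced by two entries $\lambda',\lambda''$ joined by the identity of $W$, because of the embedding $gv_{\lambda'+\lambda''}\mapsto gv_{\lambda'}\otimes gv_{\lambda''}$. Finally, if $w_j=s_{i_1}\cdots s_{i_l}$ is reduced, then $\overline{Bw_jB}=\overline{Bs_{i_1}B}\cdots\overline{Bs_{i_l}B}$. So $w_j$ may be replaced by $s_{i_1},\ldots,s_{i_l}$, with zero weights inserted between them. All three operations commute with multiplication of the weights by $N$ and preserve the root lattice condition.
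\end{proof}

\section{Extremal vectors and preprojective algebras}\label{sec4}
In this section $G=SL_n$. The invariant form is normalized by $(\alpha_i,\alpha_i)=2$.

\subsection{Modules over the preprojective algebra}
Let $\Lambda$ be the preprojective algebra of type $A_{n-1}$. Let $S_i$ be the simple module at $i$, with projective cover $P_i$ and injective hull $I_i$. We regard $\dimv X$ as an element of $Q$ and write $\hom(X,Y)=\dim\Hom_\Lambda(X,Y)$. For $\mu$ dominant, put $I_\mu=\bigoplus_iI_i^{\oplus\langle h_i,\mu\rangle}$. Then
$$\hom(P_k,X)=(\varpi_k,\dimv X),\qquad \hom(X,I_\mu)=(\mu,\dimv X).$$
We use the following three known results.

(a). Crawley-Boevey's formula \cite{CB}:
\begin{equation}\label{CB}
\hom(X,Y)+\hom(Y,X)-(\dimv X,\dimv Y)=\dim\Ext^1_\Lambda(X,Y)\geq0 .
\end{equation}

(b). For every $\Lambda$-module $X$ there is a linear form $\delta_X$ on $U^-$ whose value on a product of divided powers $f_{i_1}^{(a_1)}\cdots f_{i_l}^{(a_l)}$ is the Euler characteristic of the variety of chains of submodules
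$$X=X_0\supseteq X_1\supseteq\cdots\supseteq X_l=0,\qquad X_{r-1}/X_r\simeq S_{i_r}^{\oplus a_r}.$$
This is Lusztig's construction of $U^-$ by constructible functions \cite{Lu}.

(c). Let $w=s_{i_1}\cdots s_{i_l}$ be reduced. Define submodules $0=M_l\subseteq\cdots\subseteq M_0$ of $I_\mu$ by letting $M_{r-1}/M_r$ be the $S_{i_r}$-isotypic part of the socle of $I_\mu/M_r$. Then $\dimv M_0=\mu-w\mu$ (\cite{GLS}, \cite{BK}).

The module $M_0$ is a direct sum of the modules attached to chamber weights in \cite{BK} and \cite{JS}. By construction, it is stable under every endomorphism of $I_\mu$.

\begin{lem}\label{lemquot}
If $X$ is a quotient of $P_k$, then $|\varpi_k-\dimv X|=|\varpi_k|$. Moreover, $P_k$ has only finitely many submodules.
\end{lem}
\begin{proof}
Let $X,Y$ be quotients of $P_k$ with the same dimension vector $\beta$, possibly equal. Both $\hom(X,Y)$ and $\hom(Y,X)$ are at most $(\varpi_k,\beta)$. By (\ref{CB}),
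$$(\beta,\beta)\leq\hom(X,Y)+\hom(Y,X)\leq2(\varpi_k,\beta).$$
Hence $|\varpi_k-\beta|\leq|\varpi_k|$. The minuscule weight $\varpi_k$ has minimal length in $\varpi_k+Q$, so all these inequalities are equalities. In particular $\hom(X,Y)=\hom(P_k,Y)$, and the projection $P_k\to Y$ factors through $X$. Thus a submodule of $P_k$ is determined by its dimension vector.
\end{proof}

\subsection{The generic image}
The next statement is a minuscule case of Kumar's theorem \cite{Ku}. We obtain the homomorphism from the image of a generic map of $\Lambda$-modules.

\begin{prop}\label{propstep}
For any weight $p$ and $0\leq k<n$, there is a $G$-homomorphism
$$V(\varpi_k)\otimes V(p^+)\to V((\varpi_k+p)^+)$$
sending $v_{\varpi_k}\otimes v_p$ to $v_{\varpi_k+p}$.
\end{prop}
\begin{proof}
We may assume $k>0$. Write $p=w\mu$ with $\mu$ dominant, and let $M=M_0$ be as in (c). The vector space $\Hom_\Lambda(P_k,M)$ is the union of the subspaces $\{f\mid f(Z)=0\}$, where $Z$ runs over the kernels of its elements. By Lemma \ref{lemquot} this union is finite, so one of these subspaces is the whole space. Hence there is a map $P_k\to M$, with image $X\subseteq M$, whose kernel is killed by all maps $P_k\to M$. Put $\beta=\dimv X$.

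Any map $X\to I_\mu$ extends to an endomorphism of $I_\mu$, and so takes its values in $M$. Therefore
$$(\mu,\beta)=\hom(X,I_\mu)=\hom(X,M)=\hom(P_k,M)=(\varpi_k,\mu-p).$$
That is, $(\mu,\varpi_k-\beta)=(p,\varpi_k)$. Put $\nu=\mu+\varpi_k-\beta$. Since $|\mu|=|p|$ and $|\varpi_k-\beta|=|\varpi_k|$, we obtain
\begin{equation}\label{norm}
|\nu|=|\varpi_k+p| .
\end{equation}

Since $X\subseteq I_\mu$, the form $\delta_X$ vanishes on $U^-f_i^{\langle h_i,\mu\rangle+1}$ for all $i$. So it descends to a form $\ell$ on $V(\mu)$, supported on the weight $\mu-\beta$. Since $X$ is a quotient of $P_k$, it also vanishes on $f_i^{\langle h_i,\varpi_k\rangle+1}U^-$. Hence $\ell\in H_{\varpi_k}^\nu(V(\mu))$.

Put $X_0=X$, and let $X_r$ be the smallest submodule of $X_{r-1}$ such that $X_{r-1}/X_r$ is a direct sum of copies of $S_{i_r}$, say $a_r$ copies. By induction $X_r\subseteq M_r$, so $X_l=0$. This is the only chain with the multiplicities $a_1,\ldots,a_l$. Thus
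$$\ell(f_{i_1}^{(a_1)}\cdots f_{i_l}^{(a_l)}v_\mu)=1,$$
and $\ell$ is nonzero on $V_w(\mu)$. By Lemmas \ref{lemPRV} and \ref{lemform}, $\nu$ is dominant and some homomorphism to $V(\nu)$ is nonzero on $v_{\varpi_k}\otimes v_p$. So $\varpi_k+p$ is a weight of $V(\nu)$, and it is extremal by (\ref{norm}).
\end{proof}

\section{Proofs of the results: The case of type $A$}\label{sec5}
We work under the hypotheses of Theorem \ref{thmA}, in the situation of Lemma \ref{lemred}. Write $\lambda_j=\varpi_{k_j}$ with $0\leq k_j<n$. The root lattice condition says that $\sum_jk_j=nd$ for an integer $d\geq0$. A point of $Y_\bw$ is a sequence of complete flags $F^{(1)},\ldots,F^{(m)}$ in $\C^n$. The flags $F^{(j)}$ and $F^{(j+1)}$ are equal if $w_j$ is the identity, and differ at most in dimension $i$ if $w_j=s_i$.

\subsection{A semistable point}
By hypothesis, some $G$-invariant linear form is nonzero on a vector $\xi=\bigotimes_jg_jv_{N\lambda_j}$ coming from a point of $Y_\bw$. We fix this point and let $E_j$ be the $k_j$-dimensional member of $F^{(j)}$.

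\begin{lem}\label{lemss}
For every subspace $Z\subseteq\C^n$ we have $\sum_j\dim(E_j\cap Z)\leq d\dim Z$.
\end{lem}
\begin{proof}
Put $r=\dim Z$. Let $z\in\C^*$ act by $z^{n-r}$ on $Z$ and by $z^{-r}$ on a complement. This is a one-parameter subgroup of $G$. Its smallest weight occurring in the Pl\"ucker vector of $E_j$ is $n\dim(E_j\cap Z)-rk_j$. If the inequality failed, the sum of these numbers would be positive, and $z\cdot\xi$ would tend to $0$ as $z\to0$. Every invariant form would then vanish on $\xi$.
\end{proof}

\subsection{A closed polygon of lattices}
Let $\cO=\C[[t]]$. A \textit{lattice} is a free $\cO$-submodule of rank $n$ in $\C^n((t))$. For a subspace $E\subseteq\C^n$ put
$$\phi_E(L)=L+t^{-1}\bigl(L\cap E((t))\bigr),$$
and let $\Phi=t^d\phi_{E_1}\circ\cdots\circ\phi_{E_m}$. These maps preserve inclusions. The next proposition is a form of the fixed point theorem of \cite{KLM1}, for which we give an elementary proof. Its last step is a standard argument for monotone maps (compare \cite{GG}).

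\begin{prop}\label{propfix}
There is a lattice $L^\circ$ with $\Phi(L^\circ)=L^\circ$.
\end{prop}
\begin{proof}
Call a lattice \textit{graded} if it has the form $L=\bigoplus_i\cO t^{-x_i}b_i$, where $(b_i)$ is a basis of $\C^n$ and $x_1\geq\cdots\geq x_n$ are integers. Graded lattices correspond to finite decreasing $\Z$-filtrations of $\C^n$, the $a$-th step being $\spn\{b_i\mid x_i\geq a\}$. Put $\sigma_r(L)=x_1+\cdots+x_r$.

A filtration and a subspace $E$ have a common adapted basis. In such a basis, $\phi_E$ adds $1$ to the $x_i$ with $b_i\in E$ and leaves the others unchanged. Hence $\Phi$ preserves graded lattices, and
\begin{equation}\label{crude}
\sigma_n(\Phi L)=\sigma_n(L),\qquad\sigma_r(\Phi L)\leq\sigma_r(L)+mn .
\end{equation}
Suppose that $0<r<n$ and $x_r-x_{r+1}>m$, and let $Z=\spn\{b_1,\ldots,b_r\}$. Each $\phi_{E_j}$ decreases this gap by at most $1$. So $Z$ remains the $r$-dimensional step of the filtration during all $m$ operations, and $\phi_{E_j}$ increases $\sigma_r$ by $\dim(E_j\cap Z)$. Multiplication by $t^d$ decreases $\sigma_r$ by $dr$. By Lemma \ref{lemss},
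\begin{equation}\label{gap}
x_r-x_{r+1}>m\ \Longrightarrow\ \sigma_r(\Phi L)\leq\sigma_r(L).
\end{equation}

Let $C=m(n+1)$. We claim that $\Phi$ preserves the set of graded lattices with $\sigma_n=0$ and $\sigma_r\leq Cr(n-r)$ for all $r$. Let $L$ be in this set and let $0<r<n$. If $x_r-x_{r+1}>m$, we apply (\ref{gap}). Otherwise
$$\sigma_r(L)=\tfrac12\bigl(\sigma_{r-1}(L)+\sigma_{r+1}(L)+x_r-x_{r+1}\bigr)\leq Cr(n-r)-C+\tfrac m2,$$
and we apply (\ref{crude}). This proves the claim. Taking $r=1$ and $r=n-1$, we see that all the lattices $\Phi^j(\cO^n)$, $j\geq0$, lie between $t^{Cn}\cO^n$ and $t^{-Cn}\cO^n$.

Put $L^{[a]}=\bigcap_{j\geq a}\Phi^j(\cO^n)$. These graded lattices form a bounded increasing sequence, which therefore stabilizes at some $L^\circ$. Since $\Phi$ preserves inclusions, $\Phi(L^{[a]})\subseteq L^{[a+1]}$. Hence $\Phi(L^\circ)\subseteq L^\circ$. Both lattices have the same value of $\sigma_n$, so they are equal.
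\end{proof}

\subsection{Relative positions}
Fix $L^\circ$ as above. Let $L$ be a lattice and $F$ a complete flag in $\C^n$. The images $\overline F_i$ of $L\cap F_i((t))$ form a complete flag in $L/tL$. By the Bruhat decomposition of the affine Grassmannian, there are a basis $u_1,\ldots,u_n$ of $L$ and a vector $p\in\Z^n$ such that
\begin{equation}\label{basis}
\overline F_i=\spn\{\bar u_1,\ldots,\bar u_i\},\qquad L^\circ=\bigoplus_i\cO t^{p_i}u_i .
\end{equation}
Let $\Gamma_a$ be the image of $L\cap t^{-a}L^\circ$ in $L/tL$. It is spanned by the $\bar u_l$ with $p_l\leq a$, so
\begin{equation}\label{rank}
\dim(\overline F_i\cap\Gamma_a)=\#\{l\leq i\mid p_l\leq a\}.
\end{equation}
In particular $p$ is unique. We denote it by $\pos(L,F)$.

\begin{lem}\label{lempos}
Let $p=\pos(L,F)$.

(1). If $F'$ differs from $F$ at most in dimension $i$, then $\pos(L,F')\in\{p,s_ip\}$.

(2). If $L'=\phi_{F_k}(L)$, then $\pos(L',F)$ is a rearrangement of $\varpi_k+p$, and $\pos(L',F)\preceq\varpi_k+p$.
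\end{lem}
\begin{proof}
(1). By (\ref{rank}), the multiset of the first $r$ entries is unchanged for every $r\neq i$.

(2). Choose $u_i$ as in (\ref{basis}). Choose $y_i\in L\cap F_i((t))$ with $y_i\equiv u_i$ modulo $tL$. The $y_i$ form a basis of $L$. Put $u_i'=t^{-1}u_i$, $y_i'=t^{-1}y_i$ for $i\leq k$, and $u_i'=u_i$, $y_i'=y_i$ for $i>k$. Since $tL'$ is the preimage of $\overline F_k$ in $L$, both $(u_i')$ and $(y_i')$ are bases of $L'$.

We have $L^\circ=\bigoplus_i\cO t^{q_i}u_i'$ with $q=\varpi_k+p$. So the subspace $\Gamma_a'\subseteq L'/tL'$ is spanned by the $\bar u_l'$ with $q_l\leq a$, and $\pos(L',F)$ is a rearrangement of $q$. The flag $\overline F{}'$ induced by $F$ in $L'/tL'$ is given by the ordered basis $(\bar y_i')$.

For $i\leq k$ we have $y_i'-u_i'\in L$, and for $i>k$ we have $y_i'-u_i'\in tL\subseteq tL'$. Therefore
$$\bar y_i'\in\bar u_i'+\spn\{\bar u_l'\mid l>k\}\quad(i\leq k),\qquad \bar y_i'=\bar u_i'\quad(i>k).$$
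Let $z\in\C^*$ multiply the $\bar u_l'$ with $l>k$ by $z$ and fix the others. This action preserves every $\Gamma_a'$. As $z\to0$, the flag $z\cdot\overline F{}'$ tends to the flag of the basis $(\bar u_i')$. By upper semicontinuity,
$$\dim(\overline F{}'_i\cap\Gamma_a')\leq\#\{l\leq i\mid q_l\leq a\}.$$
In view of (\ref{rank}), this is the required inequality.
\end{proof}

\subsection{The proof of Theorem \ref{thmA}}
Put $L_{m+1}=L^\circ$ and $L_j=\phi_{E_j}(L_{j+1})$, and let $p^{(j)}=\pos(L_j,F^{(j)})$ for $1\leq j\leq m$. Recall the $B$-modules $D_j$ from (\ref{Dj}). We prove by descending induction on $j$ that there is a $G$-homomorphism
$$\pi_j:V(\lambda_j)\otimes\cdots\otimes V(\lambda_m)\to V\bigl((p^{(j)})^+\bigr)\quad\text{with}\quad v_{p^{(j)}}\in\pi_j(D_j).$$
To start the induction, set $F^{(m+1)}=F^{(m)}$, $w_m=1$, $D_{m+1}=\C$ and $p^{(m+1)}=0$, and let $\pi_{m+1}$ be the identity of $\C$.

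Suppose that $\pi_{j+1}$ is given, and put $p=\pos(L_{j+1},F^{(j)})$. By Lemma \ref{lempos} (1), $p$ equals $p^{(j+1)}$ or $w_jp^{(j+1)}$. Since $\overline{Bw_jB}$ contains the identity and a representative of $w_j$, we get
$$v_{\lambda_j}\otimes v_p\in(\mathrm{id}\otimes\pi_{j+1})(D_j).$$
Let $\pi_j$ be the composition of $\mathrm{id}\otimes\pi_{j+1}$ with the homomorphism of Proposition \ref{propstep}. Then $\pi_j(D_j)$ is a $B$-module containing $v_{\lambda_j+p}$. By Lemma \ref{lempos} (2), $p^{(j)}\preceq\lambda_j+p$. So $\pi_j(D_j)$ contains $v_{p^{(j)}}$ by (\ref{bruhat}), and the induction is complete.

By Proposition \ref{propfix}, $L_1=t^{-d}L^\circ$. Hence $p^{(1)}=(d,\ldots,d)$, which is the zero weight of $SL_n$. Thus $\pi_1$ is a $G$-invariant linear form which is nonzero on $D_1\subseteq K(\bl,\bw)$. We conclude that $c_{\bl}^0(\bw)\neq0$. By Lemma \ref{lemred}, this proves Theorem \ref{thmA}.

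\section{Proofs of the results: The other types}\label{sec6}
Now $G$ is of arbitrary type. Our counterexamples come from sets of roots spanning a lattice $Q'$ such that $Q/Q'$ has torsion. There are no such sets in type $A$.

\subsection{A criterion for failure}
Let $J$ be a set of vertices, and let $w_J$ be the longest element of the corresponding parabolic subgroup of $W$. Consider a reduced word $(i_1,\ldots,i_l)$ of an element $w$, in which some letters are underlined. Let $u_r$ be the product of the $s_{i_a}$ with $a\leq r$ and $i_a$ not underlined. We assume that
\begin{equation}\label{positive}
u_l=w_J,\qquad u_{r-1}\alpha_{i_r}\text{ is a positive root for every }r .
\end{equation}
Thus the letters that are not underlined form the positive subexpression for $w_J$ in the sense of \cite{MR}. Let $\gamma_1,\ldots,\gamma_s$ be the roots $u_{r-1}\alpha_{i_r}$ at the underlined positions, in order, and let $Q'=\sum_a\Z\gamma_a$.

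The variety $R=X_w\cap B^-w_JB/B$ is closed in the affine space $B^-w_JB/B$. It is irreducible, being open in a Richardson variety. By Deodhar's decomposition \cite{D}, in the form given by Marsh and Rietsch \cite{MR}, the map
\begin{equation}\label{torus}
(\C^*)^s\to R,\qquad(t_1,\ldots,t_s)\mapsto x_{-\gamma_1}(t_1)\cdots x_{-\gamma_s}(t_s)\,w_JB
\end{equation}
is an open embedding. Here the $x_\gamma$ are the root subgroups.

\begin{prop}\label{propfail}
Suppose that $\kappa_0\in Q\setminus Q'$ and $N\kappa_0\in Q'$ for some $N\geq2$. Then there are dominant weights with $\lambda+\mu-\nu\in Q$ such that $c_{N\lambda,N\mu}^{N\nu}(w)\neq0$ and $c_{\lambda\mu}^\nu(w)=0$.
\end{prop}
\begin{proof}
Let $U_J$ be the subgroup generated by the $x_{\alpha_j}(\C)$ with $j\in J$. Let $\Omega=w_JB^-B/B$ be the translated big cell. The action map gives an isomorphism
$$U_J\times(B^-w_JB/B)\simeq\Omega,$$
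and $X_w\cap\Omega=U_J\cdot R$ is dense in $X_w$. Let $\Delta\in V(\rho)^*$ be the coefficient of $v_{w_J\rho}$, regarded as a section of a line bundle on $G/B$. It is invariant under the unipotent radical of $w_JB^-w_J^{-1}$, which contains $U_J$. Its nonvanishing locus is $\Omega$.

\textit{Step 1.} We claim that if $\langle h_j,\nu\rangle=0$ for all $j\in J$, then
\begin{equation}\label{obstruction}
c_{\lambda\mu}^\nu(w)\neq0\ \Longrightarrow\ \lambda+w_J\mu-\nu\in Q'.
\end{equation}
By Lemma \ref{lemform}, some $\ell\in H_\lambda^\nu(V(\mu))$ is nonzero on $V_w(\mu)$. The group $U_J$ fixes $v_\lambda$. By the assumption on $\nu$, it also fixes the linear form on $V(\nu)$ which takes the coefficient of $v_\nu$. So $\ell$ is $U_J$-invariant. By density, $\ell$ is nonzero on some vector
$$x_{-\gamma_1}(t_1)\cdots x_{-\gamma_s}(t_s)v_{w_J\mu}.$$
All the weights occurring in this vector lie in $w_J\mu+Q'$, whereas $\ell$ is supported on $\nu-\lambda$. This proves (\ref{obstruction}).

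\textit{Step 2.} The action of $T$ grades the domain $\C[R]$. We choose the sign so that $t_a$ has degree $\gamma_a$. The degrees of the nonzero homogeneous functions form a submonoid of $Q'$. It generates $Q'$ as a group, since each $t_a$ is a quotient of homogeneous regular functions. Hence this monoid maps onto the finite group $Q'/NQ'$. So there is a nonzero homogeneous $\psi\in\C[R]$ of degree $N\kappa$, where $\kappa\in\kappa_0+Q'$.

Extend $\psi$ to a homogeneous function on $B^-w_JB/B$, and then to a $U_J$-invariant function on $\Omega$. For large $b$, the product $\psi\Delta^{Nb}$ extends to a section on $G/B$. Putting $\mu=b\rho$, we obtain a $U_J$-invariant linear form $\ell$ on $V(N\mu)$. It is nonzero on $V_w(N\mu)$ and is supported on the weight $N\eta$, where $\eta=w_J\mu-\kappa$.

\textit{Step 3.} Put $\nu=c\sum_{i\notin J}\varpi_i$ and $\lambda=\nu-\eta$, with $c$ large. For $j\in J$, the vector $\ell\in V(N\mu)^*$ is killed by $e_j$ and has $h_j$-weight $\langle h_j,N\lambda\rangle$. So this number is nonnegative and $f_j^{\langle h_j,N\lambda\rangle+1}\ell=0$. For $i\notin J$ the same two conclusions hold because $c$ is large. Hence $\lambda$ is dominant and $\ell\in H_{N\lambda}^{N\nu}(V(N\mu))$. By Lemma \ref{lemform}, $c_{N\lambda,N\mu}^{N\nu}(w)\neq0$.

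Finally, $\lambda+\mu-\nu=\mu-w_J\mu+\kappa\in Q$, while $\lambda+w_J\mu-\nu=\kappa\notin Q'$. By (\ref{obstruction}), $c_{\lambda\mu}^\nu(w)=0$.
\end{proof}

\begin{rem}\label{remnsl}
Suppose that $s_j\alpha_i=\alpha_i+N\alpha_j$ with $N\in\{2,3\}$. Then the proposition applies to the word $(\ul i,j,\ul i)$, with $J=\{j\}$ and $\kappa_0=\alpha_j$. This covers all non-simply-laced types.
\end{rem}

\subsection{The proof of Theorem \ref{thmB} in type $D$}
The hypotheses of Proposition \ref{propfail} remain valid when the Dynkin diagram is enlarged, so it suffices to verify them for $D_7$. Let $\alpha_i=\ep_i-\ep_{i+1}$ for $i\leq6$ and $\alpha_7=\ep_6+\ep_7$. Take $J=\{2,3,5,6,7\}$ and the word
$$(\ul6,\ul7,\ul1,\ul4,3,5,\ul4,2,3,\ul1,6,7,5,\ul4,6,7).$$
The roots $s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$ are, in order,
\begin{gather*}
\ep_6-\ep_7,\ \ep_6+\ep_7,\ \ep_1-\ep_2,\ \ep_4-\ep_5,\ \ep_3-\ep_5,\ \ep_4+\ep_6,\ \ep_3+\ep_6,\ \ep_1-\ep_5,\\
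\ep_1+\ep_6,\ \ep_2-\ep_5,\ \ep_4+\ep_7,\ \ep_4-\ep_7,\ \ep_3+\ep_4,\ \ep_1+\ep_4,\ \ep_3-\ep_7,\ \ep_3+\ep_7 .
\end{gather*}
They are positive, so the word is reduced. The nine letters that are not underlined form a reduced word of $w_J=s_3s_2s_3(s_5s_6s_7)^2$. The roots $\gamma_a$ are
$$\ep_6-\ep_7,\quad\ep_6+\ep_7,\quad\ep_1-\ep_2,\quad\ep_4-\ep_5,\quad\ep_3-\ep_6,\quad\ep_1-\ep_4,\quad\ep_2+\ep_5 .$$
They are positive too, so (\ref{positive}) holds.

In each $\gamma_a$, the coefficients of $\ep_3,\ep_6,\ep_7$ have an even sum. Hence $\alpha_5=\ep_5-\ep_6\notin Q'$. On the other hand,
$$2\ep_6=\gamma_1+\gamma_2,\qquad 2\ep_5=\gamma_7+\gamma_3-\gamma_6-\gamma_4,$$
so $2\alpha_5\in Q'$. Proposition \ref{propfail} applies with $N=2$.

\subsection{The proof of Theorem \ref{thmB} in type $E$}
It suffices to treat $E_7$. The vertices $1,3,4,5,6,7$ form a chain, and $2$ is joined to $4$. We abbreviate $\alpha_3+\alpha_4$ to $\alpha_{34}$, and so on. Take $J=\{2,3,4,5,7\}$ and the word
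$$(\ul5,\ul6,5,\ul1,3,4,2,5,4,3,\ul1,7,\ul5,\ul6,5,4,2,5,4).$$
The roots $s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$ have heights
$$1,2,1,1,2,5,6,4,5,8,9,3,1,7,6,10,9,4,3,$$
so the word is reduced. At the positions that are not underlined, the roots $u_{r-1}\alpha_{i_r}$ are
$$\alpha_5,\ \alpha_3,\ \alpha_{345},\ \alpha_{2345},\ \alpha_{34},\ \alpha_{234},\ \alpha_{2345}+\alpha_4,\ \alpha_7,\ \alpha_2,\ \alpha_{245},\ \alpha_{24},\ \alpha_{45},\ \alpha_4 .$$
These are the thirteen positive roots supported on $J$, so $u_l=w_J$. The roots $\gamma_a$ are
$$\alpha_5,\quad\alpha_6,\quad\alpha_1,\quad\alpha_1+\alpha_2+2\alpha_{34}+\alpha_5,\quad\alpha_2,\quad\alpha_{34567}.$$
Thus (\ref{positive}) holds. In each $\gamma_a$, the coefficients of $\alpha_4$ and $\alpha_7$ have an even sum, so $\alpha_{34}\notin Q'$. But $2\alpha_{34}=\gamma_4-\gamma_1-\gamma_3-\gamma_5\in Q'$. Proposition \ref{propfail} applies with $N=2$, which completes the proof of Theorem \ref{thmB}.

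\subsection{The proof of Theorem \ref{thmC}}
Let $\theta=\sum_jm_j\alpha_j$ be the highest root. As $G$ is not of type $A$, we have $m_i=2$ for some $i$. Put
$$\mathcal A=\{\theta\}\cup\{\alpha_j\mid m_j\text{ is odd}\},\qquad\kappa=\tfrac12\sum_{\beta\in\mathcal A}\beta .$$
Then $\kappa\in Q$. Its coefficient of $\alpha_i$ is $1$, so it is not an integral combination of $\mathcal A$.

Choose a reduced word $(i_1,\ldots,i_l)$ of $w_0$. In this subsection we put $u_r=s_{i_1}\cdots s_{i_r}$ and $\beta_r=u_{r-1}\alpha_{i_r}$. Let $\bw$ be obtained from $(s_{i_1},\ldots,s_{i_l})$ by doubling each entry with $\beta_r\in\mathcal A$. In a point of $Y_\bw$, call the flag between the two copies of such an entry an \textit{extra flag}. Let $\bl$ assign a weight $\lambda$ to the first flag, a weight $\mu$ to the last one, $\rho$ to each extra flag, and $0$ to all others.

On a dense open subset of $Y_\bw$, the flags that are not extra form a minimal gallery between opposite flags. After translation by $G$, this gallery is $u_0B,\ldots,u_lB$. Each extra flag is then an arbitrary point of the projective line through $u_{r-1}B$ and $u_rB$. Hence $K(N\bl,\bw)$ is generated as a $G$-module by
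$$v_{N\lambda}\otimes Z_N\otimes v_{Nw_0\mu},\qquad Z_N=\bigotimes_{\beta_r\in\mathcal A}Z_{N,r},$$
where $Z_{N,r}\subseteq V(N\rho)$ has the weights $Nu_{r-1}\rho-a\beta_r$ for $0\leq a\leq N$.

Put $\eta=\sum_{\beta_r\in\mathcal A}u_{r-1}\rho-\kappa$. Then $\eta$ is not a weight of $Z_1$, but $2\eta$ is a weight of $Z_2$. Take $\lambda$ with all $\langle h_j,\lambda\rangle$ large, and put $\mu=-w_0(\lambda+\eta)$. The sum of the entries of $\bl$ lies in $Q$.

For $N=1$ the generating space has no vector of weight zero. Every invariant form vanishes on it, so $c_{\bl}^0(\bw)=0$.

For $N=2$, let $V=V(2\rho)^{\otimes|\mathcal A|}$. Choose a linear form $\ell$ on $V$ which is supported on $2\eta$ and is nonzero on $Z_2$. Since $\lambda$ is large, $\ell\in H_{2\lambda}^{2\lambda+2\eta}(V)$. As $V(2\mu)=V(2\lambda+2\eta)^*$, Lemma \ref{lemPRV} gives an invariant form on $V(2\lambda)\otimes V\otimes V(2\mu)$ whose value at $v_{2\lambda}\otimes x\otimes v_{2w_0\mu}$ is $\ell(x)$. Therefore $c_{2\bl}^0(\bw)\neq0$, and Theorem \ref{thmC} is proved.

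\end{document}
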